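\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\para[1]{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara. #1.}\ }
\newcommand\step[1]{\par\smallskip\noindent\emph{#1.}\ }
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\fA{\mathfrak A}
\newcommand\fB{\mathfrak B}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\gl{\mathfrak{gl}}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\tW{\widetilde W}
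\newcommand\ep{\varepsilon}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\End{End}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\Ob{Ob}

\begin{document}
\title{Simple Gelfand-Tsetlin Modules over Galois Orders and Chamber Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a Galois order of difference operators whose shifts lie in a lattice. We classify the simple Gelfand-Tsetlin $U$-modules with any given annihilator. They correspond to the simple modules of algebras generated by wall-crossings and Demazure operators on the chambers of a finite hyperplane arrangement. We do not assume that $U$ is noetherian, flat over its Gelfand-Tsetlin subalgebra, or of geometric origin. Under a purity condition, automatic for noetherian $U$, we also determine the generic Gelfand-Tsetlin multiplicities. For standard Galois orders of type $A$ with arbitrary numerators, we compute the algebra that governs the modules of dense support by means of shortest paths.
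\end{abstract}
\maketitle

\section{Introduction}

A Gelfand-Tsetlin module over $\gl(n)$ is a finitely generated module that is locally finite over the algebra $\Gamma$ generated by the centers of $U(\gl(1))\subset\dots\subset U(\gl(n))$, see \cite{DFO}. Much of the theory of these modules uses only a realization of $U(\gl(n))$ by symmetric difference operators. This led Futorny and Ovsienko to the notion of a Galois order \cite{FO1,FO2}, and Hartwig's rational Galois orders \cite{H} give a large supply of examples. Among them are the standard Galois orders of type $A$ of Futorny, Grantcharov, Ramirez and Zadunaisky \cite{FGRZ}. Their generators have the shape of the Gelfand-Tsetlin formulas, with arbitrary polynomials as numerators. For these algebras, \cite{FGRZ} constructs a module for each character of $\Gamma$ and gives a sufficient condition for it to be simple.

The central problem of the subject is to classify the simple Gelfand-Tsetlin modules and find their multiplicities. For $\gl(n)$ it was solved in \cite{KTWWY}, see also \cite{SW}. Webster \cite{W2} posed it for all principal Galois orders and solved it for the quantized Coulomb branches of \cite{BFN}, where the weight spaces are controlled by convolution algebras. In general, the simple modules containing a given character correspond to the simple modules of some finite-dimensional algebra \cite{FO2,W2}, but to our knowledge no description of these algebras has been available. A general Galois order has no geometric model. Its coefficients may vanish on arbitrary hypersurfaces, and its modules depend on the integer points of those hypersurfaces.

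Our first goal is to show that, once the annihilator is fixed, the answer always has the same form as for a Coulomb branch. Let $U$ be a Galois order whose shifts lie in a lattice, and let $P$ be the annihilator of a simple Gelfand-Tsetlin module. We attach to $P$ an affine subspace $Y$ of the space of weights and a crystallographic group acting on $Y$. To each orbit $\Omega$ of this group we attach a \emph{chamber algebra} $\fA(P,\Omega)$. Such an algebra is given by finite combinatorial data: a hyperplane arrangement with multiplicities, a twisted action of a finite group, and a set of walls carrying Demazure operators. Theorem \ref{T:main} states that \emph{the simple Gelfand-Tsetlin modules with annihilator $P$ are in bijection with the pairs $(\Omega,E)$, where $E$ is a simple $\fA(P,\Omega)$-module.} When $P$ is pure, Theorem \ref{T:mult} expresses the multiplicities of the module at generic points of its support in terms of $E$. Purity holds for every $P$ if $U$ is noetherian, and in particular for $U(\gl(n))$ and the finite $W$-algebras of type $A$.

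Our second goal is to make this explicit for the algebras of \cite{FGRZ}. Theorem \ref{T:typeA} computes the chamber algebra that governs the modules of Zariski dense support over a standard Galois order of type $A$. It depends only on the integral linear factors of the numerators, and its exponents are lengths of shortest paths. We do not list the ideals $P$ themselves, although we show that only finitely many share a given $Y$. No effective list can exist in this generality, since already the existence of a finite-dimensional module in a given block is undecidable (Proposition \ref{P:undecidable}).

Several ingredients come from earlier work. Weight categories go back to \cite{DFO} and flag orders to \cite{W2}. Chamber algebras are modelled on Webster's presentation of Steinberg algebras \cite{W1} and, for the trivial group, on the work of Musson and Van den Bergh \cite{MV}. Our leading term argument is of the kind used in the residue construction of Hecke algebras \cite{GKV}. The commutative prototype of our results is the Ore--Sato theorem on hypergeometric terms, in the polyhedral form due to Payne \cite{P} and to Abramov and Petkov\v sek \cite{AP}. The new points are that every primitive quotient as above has a corner that behaves like a twisted Galois order on an affine subspace, and that the weight category of such an order is determined generically by its behavior along finitely many families of hyperplanes.

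Section 2 contains background on Galois orders. In Section 3 we study the connectivity of the lattice points outside a hypersurface. Chamber algebras are defined in Section 4, where we show that they describe twisted orders. In Section 5 we extract a twisted order from each primitive quotient. The classification is proved in Section 6, and Section 7 treats standard Galois orders of type $A$.

The ground field is $\CC$, and $\#$ denotes the smash product. A \emph{lattice} in a complex vector space is a subgroup generated by $\CC$-linearly independent vectors; it need not span. The words \emph{dense} and \emph{generic} refer to the Zariski topology. Simple modules are counted up to isomorphism.

\section{Preliminaries on Galois orders}

Throughout the paper $V$ is a finite-dimensional vector space, $G\subset\mathsf{GL}(V)$ is a finite group generated by pseudo-reflections, and $Z\subset V$ is a $G$-stable lattice. We write $\tau_z$ for translation by $z$. The group $\tW=Z\rtimes G$ acts on $V$, and it acts on $\Lambda=\CC[V]$ and $L=\Frac\Lambda$ by $w(g)=g\circ w^{-1}$. The stabilizer $\tW_u$ of a point embeds in $G$. We set $\Gamma=\Lambda^G$.

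\para{Galois orders}\label{setup}
We fix a subalgebra $U\subset(L\#Z)^G$ containing $\Gamma$, such that $U\cap\sum_{z\in\Theta}L\tau_z$ is a finitely generated left $\Gamma$-module for each finite $\Theta\subset Z$. This is our only hypothesis on $U$. It is part of the definition of a Galois order. It holds for rational and co-rational Galois orders with shifts in $Z$ by \cite{H}, and for quantized Coulomb branches by \cite{W2}.

For a $U$-module $M$ and $u\in V$, let $M[u]$ be the generalized eigenspace for the character $\gamma\mapsto\gamma(u)$ of $\Gamma$. A simple module is \emph{Gelfand-Tsetlin} if it is the sum of these spaces. Its \emph{support} is $\supp M=\{u\mid M[u]\neq0\}$.

\para{The flag order}
Let $e=|G|^{-1}\sum_{g\in G}g$. By the Chevalley-Shephard-Todd theorem $\Lambda$ has a $\Gamma$-basis $\{p_i\}$. Let $\{p_i^\vee\}\subset L$ be the dual basis for the pairing $(a,b)\mapsto e(ab)$. The elements $p_iep_j^\vee$ are matrix units, so
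\[
F=\bigoplus_{i,j}p_i\,Ue\,p_j^\vee\subset L\#\tW
\]
is a matrix algebra over $U$. It contains $\End_\Gamma(\Lambda)$, and hence $\Lambda$ and $G$. For finite $\Theta\subset\tW$ set $F_\Theta=F\cap\sum_{w\in\Theta}Lw$. The matrix entries of an element of $F_\Theta$ involve only elements of $G\Theta G$. Thus the elements of $F_\Theta$ have a common denominator, and $F_\Theta$ is finitely generated over $\Lambda$ on either side.

A \emph{weight module} over $F$ is a module $N=\bigoplus_{u\in V}N(u)$, where $N(u)$ is the generalized eigenspace of $\Lambda$ at $u$. The Morita equivalence $M\mapsto N=\Lambda\otimes_\Gamma M$ matches simple Gelfand-Tsetlin modules with simple weight modules. It respects annihilators, and
\begin{equation}\label{E:morita}
\dim N(u)=|G_u|\dim M[u].
\end{equation}

\para{The weight category}\label{stalks}
We view $\Lambda$-bimodules as sheaves on $V\times V$, so that $Lw$ is supported on the graph $\{(wu,u)\}$. Let $B$ be a subquotient of the bimodule $F$. Each finitely generated sub-bimodule of $B$ is supported on finitely many graphs, and is therefore finite over $\Lambda$ on either side. The \emph{stalk} $B(u',u)$ is the direct limit of their completions at $(u',u)$. It is exact in $B$, and $B\otimes_\Lambda\widehat\Lambda_u=\bigoplus_{u'}B(u',u)$. If $\Theta=\{w\mid wu=u'\}$ then $F/F_\Theta$ has zero stalk at $(u',u)$. Hence every $B(u',u)$ is finitely generated over $\widehat\Lambda_u$.

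For a quotient algebra $A$ of $F$, the spaces $A(u',u)$ are the morphism spaces of a category with set of objects $V$. Weight $A$-modules are the representations of this category in which the maximal ideal of $\widehat\Lambda_u$ acts locally nilpotently at $u$, see \cite{DFO,W2}. An element of $A$ acts as the sum of its components in the stalks.

\begin{Lemma}\label{L:weights}
Let $A$ be a quotient algebra of $F$.
\begin{enumerate}[(a)]
\item Let $\ep_i\in A(u_i,u_i)$ be finitely many idempotents. Then $N\mapsto\bigoplus_i\ep_iN(u_i)$ is a bijection from the simple weight $A$-modules on which it is nonzero to the simple modules over $\bigoplus_{i,j}\ep_iA(u_i,u_j)\ep_j$.
\item Let $N$ be a simple weight $F$-module and $J\subset F$ an ideal with $JN\ne0$. Then $(J\cap F_{\tW_u})n=N(u)$ for each nonzero $n\in N(u)$.
\item Every simple weight module satisfies $\dim N(u)\le|G|$.
\end{enumerate}
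\end{Lemma}

\begin{proof}
The algebra $A(u,u)$ is finite over the central complete local ring $\widehat\Lambda_u^{\tW_u}$, so its simple modules are finite-dimensional. Hence every simple representation of the category is a weight module, and (a) is the usual truncation by an idempotent.

For (b), let $n'\in N(u)$. Since $Jn=N$, there is $a\in J$ with $an=n'$. Choose $g\in\Lambda\otimes\Lambda$ that is congruent to $1$ to high order at $(u,u)$ and vanishes on the graphs of those $w\notin\tW_u$ that occur in $a$. Then $g\cdot a$ lies in $J\cap F_{\tW_u}$, preserves $N(u)$, and sends $n$ to $n'$.

By (b), the algebra $F_{\tW_u}$ maps onto $\End_\CC N(u)$. It embeds in $L\#\tW_u$, which is a matrix algebra of size $|\tW_u|$ over a field. Part (c) now follows from the Amitsur--Levitzki theorem.
\end{proof}

\section{Lattice points outside a hypersurface}

In this section $T=\ZZ^d$ and $p$ is a nonzero polynomial on $\CC^d$. A \emph{path} is a sequence of nearest neighbors in $T$. Two points are \emph{linked} if they are joined by a path on which $p$ does not vanish. We call a hypersurface \emph{rational} if it is a translate of a linear hyperplane defined over $\mathbb Q$. We often use that the lattice points of a translate of an open cone are dense.

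\begin{Proposition}\label{P:perc}
Let $\cH$ be a finite set of rational linear hyperplanes in $\RR^d$ that contains the direction of each rational component of $\{p=0\}$. There is a nonzero multiple $q$ of $p$ such that any two lattice points lying in the same chamber of $\cH$, and at which $q$ does not vanish, are linked.
\end{Proposition}

\begin{proof}
For an irreducible hypersurface $\Delta$ that is not rational, let
\[
\Ob(\Delta)=\{y\in T\mid \Delta+y\subset\{p=0\}\}.
\]
The stabilizer of $\Delta$ in $T$ has rank at most $d-2$, and $\Ob(\Delta)$ is a finite union of its cosets. So $\Ob(\Delta)$ is empty or lies at finite Hausdorff distance from a real subspace of codimension at least two. The complement of a tube around such a subspace is connected. Up to translation there are only finitely many sets $\Ob(\Delta)$. Hence there is $\rho\ge0$, independent of $\Delta$, such that any two lattice points at distance greater than $\rho$ from $\Ob(\Delta)$ are joined by a path avoiding $\Ob(\Delta)$. Set $p^\sharp(x)=\prod_{y\in T,\,|y|\le\rho}p(x+y)$ and $\delta=\deg p^\sharp$.

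For $y\in T$ let $S_y$ be the common zero set of the polynomials $\prod_{y'\in\pi}p(x+y')$, where $\pi$ runs over the paths from $0$ to $y$. A lattice point $z\notin S_y$ is linked to $z+y$. A hypersurface component $\Delta$ of $S_y$ is a translate of a component of $\{p=0\}$. If it is rational, its direction is in $\cH$. Otherwise every path from $0$ to $y$ meets $\Ob(\Delta)$, so $0$ or $y$ is within distance $\rho$ of $\Ob(\Delta)$. In that case $p^\sharp(x)p^\sharp(x+y)$ vanishes on $\Delta$.

Fix a chamber $C$ and $\lambda\in C\cap T$, and consider the components of $S_{n\lambda}$ for $1\le n\le\delta+1$. Let $z\in C\cap T$. The ray $z+\ZZ_{\ge0}\lambda$ meets a component $S$ of codimension at least two only if $z\in S+\CC\lambda$, and this set is not dense. A rational component has an equation $\alpha=c$, with $\alpha$ integral and positive on $C$. The ray meets it only if $c$ is real and $0<\alpha(z)\le c$, which confines $z$ to finitely many hyperplanes.

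Thus there is a nonzero multiple $q_\lambda$ of $p^\sharp$ such that the ray misses all components of these two kinds whenever $q_\lambda(z)\ne0$. Such a ray contains at most $\delta$ zeros of $p^\sharp$. Two consecutive points of it at which $p^\sharp\neq0$ differ by $n\lambda$ with $n\le\delta+1$, so they are linked. Therefore $z$ is linked to $z+n\lambda$ whenever $n\ge0$ and $q_\lambda(z)q_\lambda(z+n\lambda)\ne0$.

Choose in each chamber a basis $\lambda_1,\dots,\lambda_d$ of $T$, and let $q$ be the product of $p$ and all the $q_{\lambda_i}$. If $z\in C\cap T$ and $q(z)\ne0$, the polynomial $\prod_jq(z+n_1\lambda_1+\dots+n_j\lambda_j)$ in $n_1,\dots,n_d$ is nonzero at the origin. So $z$ is linked to every point of $z+\sum_i\ZZ_{\ge0}\lambda_i$ outside a hypersurface. Any two such sets in $C$ intersect, which proves the proposition.
\end{proof}

\section{Chamber algebras and twisted orders}

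\para{Chamber algebras}\label{chamber}
Let $T$ be a free abelian group of finite rank and $W\subset\mathsf{GL}(T)$ a finite group. Let $R$ be the ring of formal power series on $T\otimes\CC$, with maximal ideal $\m$. A \emph{mirror} is the hyperplane $H$ fixed by a reflection $s_H\in W$. Let $\cH$ be a finite $W$-stable set of rational linear hyperplanes in $T\otimes\RR$ that contains the mirrors. Fix primitive integral equations $\alpha_H$ and a $W$-invariant function $m:\cH\to\ZZ_{\ge0}$.

Suppose that $\fB\supset R$ is an associative algebra with a left $R$-basis $b(C',w,C)$, where $C,C'$ are chambers and $w\in W$. We require that the $e_C=b(C,1,C)$ are orthogonal idempotents with sum $1$, that $b=b(C',w,C)$ lies in $e_{C'}\fB e_C$ and satisfies $br=w(r)b$ for $r\in R$, and that
\begin{equation}\label{E:product}
b(C'',w',C')\,b(C',w,C)\in\CC^\times\cdot\prod_H\alpha_H^{m_H}\cdot b(C'',w'w,C).
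\end{equation}
The product runs over the hyperplanes that separate $w'C'$ from both $C''$ and $w'wC$.

Let $\Phi$ be a $W$-stable set of mirrors on which $m$ vanishes. If $H\in\Phi$ is a wall of $C$, then by \eqref{E:product} two scalar multiples of $b(C,s_H,C)$ have square $e_C$. Choose one of them, $\sigma_{C,H}$, and define the Demazure operator $\partial_{C,H}=\alpha_H^{-1}(e_C-\sigma_{C,H})$.

\begin{Definition}
The subalgebra $\fA\subset\Frac(R)\otimes_R\fB$ generated by $\fB$ and the $\partial_{C,H}$ is a \emph{chamber algebra} if each $e_{C'}\fA e_C$ is a free left $R$-module of rank $|W|$.
\end{Definition}

The simple $\fA$-modules are those of the finite-dimensional algebra $\fA/(\m\cap R^W)\fA$. There are no continuous parameters: up to rescaling the basis, two choices of the constants in \eqref{E:product} differ by an element of the finite group $H^2(W,\CC^\times)$. If $W$ is trivial, the simple modules $E$ correspond to the regions cut out by the hyperplanes with $m_H>0$. In this case $\dim e_CE$ is $1$ for the chambers in that region and $0$ for the others.

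\para{Twisted orders}
Let $Y$ be a complex affine space, $\cO=\CC[Y]$ and $K=\Frac\cO$. Let $\cG$ be a group of affine transformations of $Y$ with a normal subgroup $T$ of finite index that consists of the translations by a lattice of rank $\dim Y$. We call such a group \emph{crystallographic}. Let $D=\bigoplus_{h\in\cG}D_h$ be a crossed product of $K$ with $\cG$. Thus $D_1=K$, each $D_h$ contains a unit, and $ag=h(g)a$ for $a\in D_h$ and $g\in K$. For $B\subset D$ and $\Theta\subset\cG$ we write $B_\Theta=B\cap\bigoplus_{h\in\Theta}D_h$.

\begin{Definition}
A \emph{twisted order} is an $\cO$-sub-bimodule $B\subset D$, closed under multiplication, such that $B_h\ne0$ for all $h\in\cG$ and every stalk
\[
B(u',u)=B_{\{h\,\mid\, hu=u'\}}\otimes_\cO\widehat\cO_u
\]
is finitely generated over $\widehat\cO_u$.
\end{Definition}

\begin{Lemma}\label{L:fg}
If $B$ is a twisted order, then $B_1\subset\cO$ and $B_\Theta$ is finitely generated over $\cO$ on either side for all finite $\Theta$.
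\end{Lemma}

\begin{proof}
An element of $B_1$ is integral over every $\widehat\cO_u$, so it lies in $\cO$. For $0\ne b\in B_{h^{-1}}$ we get $B_hb\subset\cO$, so $B_h$ is finitely generated. The operators $y\mapsto yg-h'(g)y$, with $g\in\cO$, preserve $B$ and kill the component of degree $h'$. Composing them, we find for each $h\in\Theta$ a nonzero $g_h\in\cO$ with $g_hy_h\in B_h$ for all $y\in B_\Theta$. The lemma follows.
\end{proof}

Fix $0\ne f\in B_1$. The points $u\in Y$ with $f(u)\ne0$ are the objects of a category $\mathcal B$ with morphism spaces $B(u',u)$.

\begin{Theorem}\label{T:chamber}
Let $B$ be a twisted order, $v\in Y$ and $W=\cG_v$. There are a chamber algebra $\fA$ with lattice $T$ and group $W$, a nonzero polynomial $q$, and objects $u_C\in v+T$, such that the following hold.
\begin{enumerate}[(a)]
\item For each $h\in\cG$, the objects $u$ and $hu$ are isomorphic for generic $u\in Y$.
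\item If $z\in C\cap T$ and $q(z)\ne0$, then $v+z$ is an object isomorphic to $u_C$.
\item $\bigoplus_{C,C'}B(u_{C'},u_C)\cong\fA$, and the identity of $u_C$ corresponds to $e_C$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose nonzero $b_h\in B_h$ and put $p_h=b_{h^{-1}}b_h\in\cO$. If $p_h(u)f(u)f(hu)\ne0$ then $b_h:u\to hu$ is an isomorphism. This proves (a).

Identify each $\widehat\cO_{v+z}$, $z\in T$, with $R$ by translation. The elements of $\cG$ taking $v+z$ to $v+z'$ are the $\tau_{z'}w\tau_{-z}$ with $w\in W$. So $B(v+z',v+z)$ lies in a direct sum of lines
\[
Q_w=D_{\tau_{z'}w\tau_{-z}}\otimes_K\Frac R,\qquad w\in W.
\]
We write $x=\sum_wx_w$ and say that $x_w$ has degree $w$. Degrees multiply under composition, and $x_wr=w(r)x_w$. Since completion is flat, the morphisms whose degrees lie in a given subset of $W$ form the completion of the corresponding $B_\Theta$. The rest of the proof has five steps.

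\step{Step 1} \emph{Part (b) holds, and there are isomorphisms $u_C\to u_{wC}$ of degree $w$.}

Apply Proposition \ref{P:perc} to $p(z)=f(v+z)\prod_tp_{\tau_t}(v+z)$, where $t$ runs over a basis of $T$. The arrangement $\cH$ may be enlarged at will, so we take it to be $W$-stable and to contain the mirrors. Call $z\in T$ \emph{good} if it lies in a chamber and $q(z)\ne0$. Any two good points of a chamber are joined by an isomorphism of degree $1$.

Let $u_C=v+z$ for some good $z\in C$. Set $\fA(C',C)=B(u_{C'},u_C)$ and $\fA_w(C',C)=\fA(C',C)\cap Q_w$, and let $\fA=\bigoplus\fA(C',C)$. These spaces may be computed with any good representatives. By density there is a good $z\in C$ such that $wz$ is good and $p_w(v+z)\ne0$. Then $b_w$ is the required isomorphism.

\step{Step 2} \emph{If $C,C'$ are adjacent along $H$, then $\fA_1(C',C)$ and $\fA_1(C,C')$ are free of rank one, and their product is $\alpha_H^mR$ for some $m\ge0$.}

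Let $\alpha=\pm\alpha_H$ be positive on $C$. Choose an integer $n$ and $\lambda\in T$ with $n-\alpha(\lambda)<0<n$, such that $q$ vanishes identically on neither $\{\alpha=n\}$ nor $\{\alpha=n-\alpha(\lambda)\}$. Consider the points $z$ with $\alpha(z)=n$ such that $z$ is good in $C$ and $z-\lambda$ is good in $C'$. They are dense in $\{\alpha=n\}$, as one sees by moving far into the common facet.

By Lemma \ref{L:fg} the modules $B_{\tau_{\pm\lambda}}$ are finitely generated and torsion-free, so they are locally free outside codimension two. Near a generic point of our hyperplane, the nonzero ideal $B_{\tau_\lambda}B_{\tau_{-\lambda}}$ is a power of the ideal of the hyperplane. A generic choice of $z$ proves the claim.

\step{Step 3} \emph{The algebra $\fB=\bigoplus\fA_w(C',C)$ has the form described in \S\ref{chamber}.}

Let $r(C',C)$ be the product of the generators from Step 2 along a minimal gallery from $C$ to $C'$. Let $\q$ be a height one prime of $R$. After localization at $\q$ all factors become invertible, except possibly one that crosses a hyperplane $H$ with $\q=(\alpha_H)$. So $r(C',C)$ generates $\fA_1(C',C)$ at every $\q$. Since $R$ is normal, it generates $\fA_1(C',C)$.

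For the same reason, chambers on the same side of $H$ become isomorphic at $(\alpha_H)$. Hence the exponent in Step 2 is a number $m_H$ depending only on $H$. It is $W$-invariant by Step 1.

Let $b(C',w,C)$ be an isomorphism $u_C\to u_{wC}$ of degree $w$ followed by $r(C',wC)$. It generates $\fA_w(C',C)$. Comparing valuations gives \eqref{E:product} with $R^\times$ in place of $\CC^\times$. Now $R^\times=\CC^\times\times(1+\m)$. By associativity, the components in $1+\m$ of these units form a $2$-cocycle on the connected groupoid of triples $(C',w,C)$. The group $1+\m$ is uniquely divisible, so $H^2(W,1+\m)=0$. We can therefore rescale the generators so that \eqref{E:product} holds and $b(C,1,C)$ is the identity.

\smallskip
We say that $x\in R_\q\fA$ has a \emph{pole} at $\q$ if $x\notin R_\q\fB$.

\step{Step 4} \emph{Poles are simple and occur only along mirrors. The set $\Phi$ of mirrors along which they occur is $W$-stable, $m$ vanishes on $\Phi$, and $\fA$ contains a Demazure operator $\partial_{C,H}$ whenever $H\in\Phi$ is a wall of $C$.}

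The map $x\mapsto xr-w'(r)x$ preserves $\fA(C',C)$ and multiplies $x_w$ by $w(r)-w'(r)$. As $r$ varies, these factors generate the ideal of the fixed space of $w'w^{-1}$. For $w\ne w'$ this ideal lies in $\q$ only if $w'w^{-1}=s_H$ and $\q=(\alpha_H)$ for a mirror $H$. At every other $\q$, the module $R_\q\fA(C',C)$ is therefore the sum of its homogeneous parts.

Now let $\q=(\alpha)$, where $\alpha=\alpha_H$ and $s=s_H$. Then $R_\q\fA(C',C)$ is the sum of its intersections with the spaces $Q_w+Q_{sw}$. Taking $w'=sw$ and $w(r)=\alpha$ shows that it contains $\alpha x_w$ whenever it contains $x$. So poles are simple. The set $\Phi$ is $W$-stable by Step 1.

Suppose that $x_w+x_{sw}\in R_\q\fA(C',C)$ has a pole. Then both terms have one. After exchanging $w$ and $sw$ if necessary, $H$ does not separate $C'$ from $wC$. Multiplying on the right by $b(C,w^{-1},C')$ we obtain
\[
y=\alpha^{-1}(a+a'b)\in R_\q\fA(C',C'),\qquad b=b(C',s,C'),\quad a,a'\in R_\q^\times.
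\]
Since $s$ preserves $\q$, the square $y^2$ also lies in $R_\q\fA$. Its component of degree $1$ is $\alpha^{-2}(a^2-a's(a')b^2)$. As poles are simple, $a^2\equiv a'^2b^2\pmod\alpha$. Thus $b^2$ is a unit at $\q$, and $m_H=0$ by \eqref{E:product}. Consequently every $r(C,C')$ is invertible at $\q$, and an element like $y$ exists for every chamber.

Let $H$ be a wall of $C$, and rescale $b(C,s,C)$ to an element $\sigma$ with $\sigma^2=1$. The congruence becomes $a\equiv\pm a'$. So for a suitable sign of $\sigma$, the element $\partial=\alpha^{-1}(1-\sigma)$ lies in $R_\q\fA(C,C)$. It plainly lies in the localizations at the other height one primes. It remains to see that $\fA(C,C)\cap(Q_1+Q_s)$ is free, and hence is the intersection of these localizations.

Choose a hyperplane $\{\alpha=n\}$ in which the good points of $C$ are dense, as in Step 2. The reflection $\tilde s=\tau_zs\tau_{-z}$ is the same for all lattice points $z$ on it. Our module is the completion of $B_{\{1,\tilde s\}}$ at $v+z$. By Lemma \ref{L:fg} it is free for generic $z$ on the hyperplane.

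\step{Step 5} \emph{The algebra $\fA$ is generated by $\fB$ and the $\partial_{C,H}$, and $\fA(C',C)$ is free of rank $|W|$.}

Fix $C,C'$. Let $\Phi(w)$ be the set of $H\in\Phi$ that separate $wC$ from $C'$, and let $\ell(w)=|\Phi(w)|$. If a gallery crosses $H\in\Phi$, we may fold it by applying $s_H$ to the part before the crossing. This removes one crossing of $\Phi$. Hence $\ell(s_Hw)<\ell(w)$ for $H\in\Phi(w)$, and $\ell(s_Hw)>\ell(w)$ for $H\in\Phi\setminus\Phi(w)$.

Write $b(C',w,C)$, up to a unit, as a product along a minimal gallery from $wC$ to $C'$. Insert the appropriate Demazure operator before each crossing of a hyperplane of $\Phi$. Expanding, we obtain an element
\[
y(w)=\prod_{H\in\Phi(w)}\alpha_H^{-1}\cdot b(C',w,C)+(\text{terms of degrees $w'$ with $\ell(w')<\ell(w)$}),
\]
because the remaining terms correspond to foldings of the gallery.

Let $x\in\fA(C',C)$, and choose $w$ with $x_w\ne0$ and $\ell(w)$ maximal. If $H\in\Phi\setminus\Phi(w)$ then $x_{s_Hw}=0$, so $x_w$ has no pole along $H$ by Step 4. Hence $x_w$ is an $R$-multiple of the leading term of $y(w)$. Subtracting and repeating, we see that the $y(w)$ form a basis of $\fA(C',C)$. This proves (c).
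\end{proof}

Write the orbit $\cG v$ as a finite disjoint union of sets $h_i(v+T)$. For an $\fA$-module $E$ define a function $\chi_E$ on $Y$ by
\[
\chi_E(h_i(v+z))=\dim e_CE\qquad\text{for } z\in C\cap T,
\]
and by $\chi_E=0$ at all other points. Theorem \ref{T:chamber} immediately gives the following.

\begin{Corollary}\label{C:generic}
Let $N$ be a representation of $\mathcal B$ supported on $\cG v$, and let $E=\bigoplus_CN(u_C)$. Then $\dim N(u)=\chi_E(u)$ for generic $u\in Y$. In particular, the support of $N$ is dense if and only if $E\ne0$.
\end{Corollary}

\section{Structure of primitive quotients}

In this section $A$ is the quotient of $F$ by the annihilator of a simple weight module $N_0$. In particular $A$ is a prime ring.

\para{The lowest ideal}\label{lowest}
The \emph{dimension} of $a\in A$ is the dimension of the support of $\Lambda a\Lambda$. Supports are finite over both factors of $V\times V$, so the elements of dimension at most $d$ form an ideal. We take the least $d$ for which this ideal is nonzero, and denote the ideal by $I$. We call $A$, and the corresponding ideal of $U$, \emph{pure} if $I=A$.

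An \emph{arrow} $\phi:Y\to Y'$ is the restriction of an element of $\tW$ to an irreducible closed subvariety $Y\subset V$ of dimension $d$, with image $Y'$. Let $I(\phi)$ be the localization of $I$ at the generic point of the graph of $\phi$. By the minimality of $d$, the ideal $I$ embeds in $\cI=\bigoplus_\phi I(\phi)$.

If $\p$ is the ideal of $Y$, then $I\otimes_\Lambda\Lambda_\p$ is the sum of the $I(\phi)$ with source $Y$, and $\Lambda_\p\otimes_\Lambda I$ is the sum of those with target $Y$. Localizing the multiplication $I\otimes_\Lambda I\to I$ therefore makes $\cI$ a ring containing $I$. We have $I(\psi)I(\phi)\subset I(\psi\phi)$ for composable arrows, and all other products vanish.

Let $\tW_Y$ be the pointwise stabilizer of $Y$, a finite group, and let $\Lambda_Y=\Lambda^{\tW_Y}$. Averaging shows that $\Lambda_Y$ maps onto $\CC[Y]$. If $\phi=w|_Y$, then $I(\phi)$ is a subquotient of the localization of $F_{w\tW_Y}$. It thus has finite length, and
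\begin{equation}\label{E:commute}
ag=w(g)a\qquad\text{for } a\in I(\phi),\ g\in\Lambda_Y.
\end{equation}
We can \emph{clear denominators}: for $a\in I(\phi)$ there is $g\in\Lambda_Y\setminus\p$ with $ag\in I$. Indeed, write $a$ as a fraction in $I\otimes\Lambda_\p$. Multiply its numerator by a function outside $\p$ that kills the finitely many components with other sources, and then pass to the norm under $\tW_Y$.

\begin{Lemma}\label{L:nonnil}
If $0\ne a\in I(\phi)$ and $\phi$ has source $Y$, then the left ideal $I(\phi^{-1})a$ of $I(\id_Y)$ is not nilpotent.
\end{Lemma}

\begin{proof}
Suppose that it is. We may assume that $a\in I$. Let $\mathcal J=\cI a\cI$. Each component $\mathcal J(\id_{Y'})$ is a sum of ideals $I(\psi')aI(\psi)$ of $I(\id_{Y'})$ with $\psi\psi'=\phi^{-1}$. These ideals are nilpotent because $I(\psi)I(\psi')a\subset I(\phi^{-1})a$. By finite length, $\mathcal J(\id_{Y'})$ is nilpotent.

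The ideal $IaI$ of $A$ is nonzero since $A$ is prime. Let $J$ be its preimage in $F$, and choose $u$ with $N_0(u)\ne0$. The image of $J\cap F_{\tW_u}$ lies in $\mathcal J$. It involves only finitely many arrows, all of them restrictions of elements of $\tW_u$, and these generate a finite groupoid.

In a sufficiently long product of homogeneous components, many partial products must have the same degree. The product then contains many consecutive factors from one $\mathcal J(\id_{Y'})$, and so it vanishes. Thus $J\cap F_{\tW_u}$ acts nilpotently on $N_0(u)$, contradicting Lemma \ref{L:weights}(b).
\end{proof}

\begin{Lemma}\label{L:semisimple}
Each $I(\id_Y)$ is zero or a finite-dimensional semisimple $\CC(Y)$-algebra, and at least one is nonzero. If $\ep\in I(\id_Y)$ and $\ep'\in I(\id_{Y'})$ are primitive idempotents, then $\ep'\cI\ep\ne0$. For each nonzero homogeneous $a\in\ep'\cI\ep$ there is a homogeneous $a'$ with $a'a=\ep$ and $aa'=\ep'$.
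\end{Lemma}

\begin{proof}
By Lemma \ref{L:nonnil}, some $I(\id_Y)$ is nonzero and none has a nonzero nilpotent left ideal. In particular $\p\cap\Lambda_Y$, which acts centrally by \eqref{E:commute}, acts by zero. This gives the first statement. The second follows from the primeness of $A$ after clearing denominators.

If $a$ has degree $\phi$, then $I(\phi^{-1})a$ is a nonzero left ideal contained in the minimal left ideal $I(\id_Y)\ep$. So $a'a=\ep$ for some $a'\in\ep I(\phi^{-1})\ep'$. Then $aa'$ is a nonzero idempotent of the division ring $\ep'I(\id_{Y'})\ep'$.
\end{proof}

\para{The twisted order of a primitive quotient}\label{corner}
Fix $Y$ and a primitive idempotent $\ep\in I(\id_Y)$, and put $\cO=\CC[Y]$ and $K=\CC(Y)$. By Lemma \ref{L:semisimple},
\[
D=\ep\cI\ep=\bigoplus_{h\in\cG}D_h
\]
for a group $\cG$ of arrows from $Y$ to itself, where all $D_h$ are nonzero and all nonzero homogeneous elements are invertible.

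Choose $f\in\Lambda_Y\setminus\p$ with $x=f\ep\in I$, and set $B=xAx\subset D$. By \eqref{E:commute} this is an $\cO$-bimodule. It is closed under multiplication, it contains $f^2\ep$, and it contains a nonzero $\cO$-multiple of every nonzero homogeneous element of $D$.

The element $x$ is supported on the diagonal of $Y$ and satisfies $x^2=fx$. So for $u\in Y$ with $f(u)\ne0$, the element $f^{-1}x$ defines an idempotent $\ep_u\in A(u,u)$. A point of $Y$ is fixed by $\tW_Y$, so stalks at points of $Y\times Y$ may be computed over $\Lambda_Y$ instead of $\Lambda$. Applying this exact functor to the $\Lambda_Y$-bimodule map $a\mapsto xax$ gives $B(u',u)=xA(u',u)x$. Hence the stalks of $B$ are finitely generated, and
\begin{equation}\label{E:corner}
B(u',u)=\ep_{u'}A(u',u)\ep_u\qquad\text{if } f(u)f(u')\ne0.
\end{equation}
For a weight $A$-module $N$ put $\supp_\ep N=\{u\in Y\mid f(u)\ne0,\ \ep_uN(u)\ne0\}$.

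\begin{Lemma}\label{L:faithful}
Every nonzero ideal of $A$ contains $g\ep$ for some nonzero $g\in\cO$. If $N$ is a simple weight $A$-module, then $\supp_\ep N$ lies in one $\cG$-orbit, and it is dense in $Y$ if and only if $N$ is faithful.
\end{Lemma}

\begin{proof}
If $J\ne0$ is an ideal, then $xJx\ne0$ since $A$ is prime. Separating components as in Lemma \ref{L:fg}, we find a nonzero homogeneous element of $xJx$. Multiplying it by an $\cO$-multiple of its inverse that lies in $B$ gives $g\ep\in J$. In particular, $\supp_\ep N$ is not dense if $N$ is not faithful.

Conversely, suppose that $g\in\Lambda_Y\setminus\p$ vanishes on $\supp_\ep N$. By Lemma \ref{L:weights}(c), the nonzero element $(fg)^{|G|}x$ kills every weight space of $N$. So $N$ is not faithful.

Finally, if $u,u'\in\supp_\ep N$ then $B(u',u)\ne0$ by simplicity and \eqref{E:corner}. Hence $u'\in\cG u$.
\end{proof}

\begin{Proposition}\label{P:flat}
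The variety $Y$ is an affine subspace of $V$ whose direction is spanned by vectors of $Z$. The group $\cG$ is crystallographic, $D_1=K$, and $B$ is a twisted order.
\end{Proposition}

\begin{proof}
The elements of $\cG$ that are restrictions of translations in $Z$ form a normal subgroup $T$ of finite index. By Lemma \ref{L:faithful} applied to $N_0$, some $\cG$-orbit is dense in $Y$. As $Y$ is irreducible, some $T$-orbit is dense. This proves the first two assertions, and it shows that every proper closed $T$-stable subset of $Y$ is empty.

We now use two standard facts about a complex affine space $Y$. A finite field extension of $\CC(Y)$ that is unramified along all divisors of $Y$ is trivial, by purity of the branch locus \cite{SGA} and simple connectedness. A class in the Brauer group of $\CC(Y)$ that is unramified along all divisors of $Y$ is trivial \cite[Chapters 3 and 6]{CS}.

The ring $D_1$ is a finite-dimensional division algebra over $K$. For $t\in T$, conjugation by a nonzero element of $D_t$ is an automorphism of $D_1$ that extends $t$. So the branch divisor of the center of $D_1$ is $T$-stable, hence empty, and the center is $K$. The ramification divisor of the Brauer class of $D_1$ is empty for the same reason. Thus $D_1=K$. The remaining properties of $B$ were checked above.
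\end{proof}

\section{Classification of simple Gelfand-Tsetlin modules}

In this section $U$ is as in \S\ref{setup}, and $P\subset U$ is the annihilator of a simple Gelfand-Tsetlin module. Let $A$ be the corresponding quotient of $F$, and fix $Y$, $\ep$, $\cG$ and $B$ as in \S\ref{corner}.

\para{Modules with a given annihilator}
For each $\cG$-orbit $\Omega\subset Y$ choose $v\in\Omega$. Let $\fA(P,\Omega)$ and the points $u_C$ be given by Theorem \ref{T:chamber}.

\begin{Theorem}\label{T:main}
\begin{enumerate}[(a)]
\item The simple Gelfand-Tsetlin $U$-modules with annihilator $P$ are in bijection with the pairs $(\Omega,E)$, where $\Omega\in Y/\cG$ and $E$ is a simple module over the chamber algebra $\fA(P,\Omega)$.
\item The module $M(\Omega,E)$ attached to such a pair is supported in $\tW\Omega$. Each $\tW$-orbit supports only finitely many simple Gelfand-Tsetlin modules with annihilator $P$.
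\item The ideal $P$ is determined by $Y$ and a simple module over the finite-dimensional $\CC(Y)$-algebra $F_{\tW_Y}\otimes_{\Lambda_Y}\CC(Y)$. In particular only finitely many ideals $P$ share a given $Y$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The modules in (a) correspond to the faithful simple weight $A$-modules. By Lemma \ref{L:faithful}, these are the simple weight modules $N$ for which $\supp_\ep N$ is dense in $Y$, and each of them determines the orbit $\Omega$ containing $\supp_\ep N$. By \eqref{E:corner}, the spaces $\ep_uN(u)$ form a representation of $\mathcal B$. Corollary \ref{C:generic} now shows that a simple $N$ is faithful with orbit $\Omega$ if and only if $E=\bigoplus_C\ep_{u_C}N(u_C)$ is nonzero. Part (a) follows from Lemma \ref{L:weights}(a) and Theorem \ref{T:chamber}(c).

The support of a simple module lies in one $\tW$-orbit. Such an orbit meets $Y$ in finitely many $T$-orbits, since $T$ has finite index in the group of translations in $Z$ that preserve $Y$. This gives (b).

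For (c) take the simple module $I(\id_Y)\ep$. The preimage of the zero ideal of $A$ is the largest ideal $J\subset F$ such that $J\cap F_{\tW_Y}$ kills this module. Indeed, if $J$ has nonzero image in $A$, then by Lemma \ref{L:faithful} the localization of that image at $\id_Y$ contains $\ep$. This localization is generated by $J\cap F_{\tW_Y}$.
\end{proof}

\para{Gelfand-Tsetlin multiplicities}
Recall the function $\chi_E$ defined before Corollary \ref{C:generic}.

\begin{Theorem}\label{T:mult}
Suppose that $P$ is pure. There are affine subspaces $Y_1,\dots,Y_n$ and finitely many arrows $\phi_{ij}:Y_i\to Y$, independent of $\Omega$ and $E$, with the following properties. The closure of the support of $M=M(\Omega,E)$ is $Y_1\cup\dots\cup Y_n$, and for generic $u\in Y_i$
\[
\dim M[u]=\frac1{|G_u|}\sum_j\chi_E(\phi_{ij}u).
\]
\end{Theorem}

\begin{proof}
Let $N$ be the corresponding $A$-module. By Lemma \ref{L:weights}(c), the closure of its support is the zero set of $\ker(\Lambda\to A)$. Let $Y_i$ be the components of this set. By purity they have dimension $d$, and $1\in\cI$ is the sum of the identities of the algebras $I(\id_{Y_i})$.

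Decompose these identities into orthogonal primitive idempotents $\ep_{ij}$. By Lemma \ref{L:semisimple}, each $\ep_{ij}$ is isomorphic to $\ep$ through homogeneous elements of degrees $\phi_{ij}^{\pm1}$, for some arrow $\phi_{ij}:Y_i\to Y$. In particular $Y_i$ is an affine subspace. After clearing denominators, these finitely many identities hold in the stalks at generic $u\in Y_i$. Hence
\[
N(u)\cong\bigoplus_j\ep_{\phi_{ij}u}N(\phi_{ij}u).
\]
The formula follows from Corollary \ref{C:generic} and \eqref{E:morita}.
\end{proof}

\begin{Proposition}
The ideal $P=\ann M$ is pure in each of the following cases: $P=0$; the algebra $U$ is left or right noetherian; a weight of $M$ has trivial stabilizer in $\tW$.
\end{Proposition}

\begin{proof}
The first case is clear, since $F$ is torsion-free over $\Lambda$.

If $I$ is finitely generated as a left ideal, then $I\mathfrak a=0$ for an ideal $\mathfrak a\subset\Lambda$ whose zero set has dimension $d$. As $A$ is prime, $\mathfrak a$ maps to zero in $A$, and so $1\in I$. The right noetherian case is symmetric.

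In the last case $F_{\tW_u}=F\cap L=\Lambda$ for all $u\in\supp M$. By Lemma \ref{L:weights}(b), for each such $u$ there is $g\in\Lambda$ with $g(u)\ne0$ whose image lies in $I$. So the closure of $\supp M$ has dimension at most $d$ near each point of $\supp M$. This closure is the support of $1\in A$, and hence $1\in I$.
\end{proof}

\section{Standard Galois orders of type $A$}

Let $V=\CC^{\mu_1}\times\dots\times\CC^{\mu_r}$, with coordinates $x_{k,i}$ and standard basis $e_{k,i}$, and let $G=S_{\mu_1}\times\dots\times S_{\mu_r}$. A standard Galois order of type $A$ \cite[\S8]{FGRZ} is generated by $\Gamma$ and $G$-invariant operators
\[
X_k^\pm=\sum_{i=1}^{\mu_k}\tau_{\pm e_{k,i}}\,a^\pm_{k,i},\qquad
a_{k,i}^\pm=\frac{f_{k,i}^\pm}{\prod_{j\ne i}(x_{k,i}-x_{k,j})},\qquad 1\le k\le r',
\]
where $r'\le r$ and the $f_{k,i}^\pm$ are nonzero polynomials. The variables of the rows $k>r'$ are never shifted and may be evaluated at complex numbers. Accordingly, we assume that $r'=r$ until \S\ref{undec}.

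\para{Modules of dense support}
Fix $v\in V$, let $W=\tW_v$, and let $R$ be the ring of formal power series on $V$. For each primitive linear form $\alpha$ on $Z=\sum\ZZ e_{k,i}$ we define a weighted directed graph with vertex set $\ZZ$. For every $k,i,j$ and each sign it has an edge
\[
j\longrightarrow j\pm\alpha(e_{k,i}),
\]
whose weight is the order of $a_{k,i}^\pm$ along the hyperplane $\alpha(x-v)=j$. Let $\nu(\alpha)$ be the least weight of a path from $-n$ to $n$ without repeated vertices, for $n\gg0$.

Only finitely many edges have nonzero weight. Negative weights occur only if $\alpha=x_{k,i}-x_{k,i'}$ and $\alpha(v)\in\ZZ$, that is, if $\ker\alpha$ is a mirror of $W$. In that case the paths in question are monotone and $\nu(\alpha)\ge-1$. In all cases $\nu(\alpha)$ does not depend on the large integer $n$.

Let $\cH(v)$ be the finite $W$-stable set formed by the mirrors of $W$ and the hyperplanes $\ker\alpha$ with $\nu(\alpha)>0$. Consider matrices over $\Frac(R)\#W$ with rows and columns indexed by its chambers. Write $y:C\to C'$ for the matrix with the single entry $y$ in position $(C',C)$. Let $\fA(v)$ be the algebra generated by
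\begin{align*}
g&:C\to C &&\text{for } g\in R,\\
w&:C\to wC &&\text{for } w\in W,\\
\alpha^{\max(\nu(\alpha),0)}&:C\to C' &&\text{for $C,C'$ adjacent along $\ker\alpha$, with $\alpha>0$ on $C'$},\\
\alpha^{-1}(1+s_{\ker\alpha})&:C\to C &&\text{if $\ker\alpha$ is a wall of $C$ and $\nu(\alpha)=-1$}.
\end{align*}

\begin{Theorem}\label{T:typeA}
The simple Gelfand-Tsetlin $U$-modules whose support lies in $\tW v$ and is dense in $V$ are in bijection with the simple $\fA(v)$-modules. If $M$ corresponds to $E$, then $\dim M[v+z]=\dim e_CE$ for all $z\in C\cap Z$ outside a hypersurface.
\end{Theorem}

\begin{proof}
Separating the terms of $X_k^\pm e$ shows that $F\cap Lw\ne0$ for all $w\in\tW$. So $F$ is itself a twisted order, with $Y=V$ and $\cG=\tW$. By Lemma \ref{L:weights}(a), Corollary \ref{C:generic} and \eqref{E:morita}, the theorem holds with $\fA(v)$ replaced by the algebra $\fA$ of Theorem \ref{T:chamber}. Enlarging $\cH(v)$ only adds wall-crossings equal to $1$, so we may use the same arrangement for both algebras. We show that they then coincide.

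In the proof of Theorem \ref{T:chamber} we now have $Q_w=\Frac(R)w$. After enlarging $p$ and choosing points generically, the isomorphisms of Step 1 have coefficients in $R^\times$, and the generators of Step 2 are powers of $\alpha$. It remains to find the exponents and the Demazure operators. Both depend only on the localizations of the modules $F_\Theta$ along the hyperplanes $\alpha(x-v)=n$ with $|n|\gg0$. So we may compute them after replacing $v$ by a very general point $\eta$ of the hyperplane $\alpha(x-v)=0$. At every point of $\eta+Z$, each $a_{k,i}^\pm$ is a unit times a power of the local coordinate $\alpha$.

The anti-automorphism $\dagger$ that fixes $L$ and inverts the elements of $\tW$ turns $X_k^\pm$ into the operator $\gamma\mapsto\sum_ia_{k,i}^\pm(x)\gamma(x\pm e_{k,i})$. This operator preserves $\Gamma$, so it acts on formal germs of $G$-invariant functions. If $u,u'$ have trivial stabilizers in $G$, then $F(u',u)$ is spanned over $R$ by the components of the elements $Xe$ with $X\in U$. Hence $F(u',u)^\dagger$ is spanned by the compositions of single steps of these operators and multiplications by germs, along all paths from $Gu$ to $Gu'$.

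Suppose first that $\ker\alpha$ is not a mirror. Then $\tW_\eta$ is trivial, and each $G$-orbit in $\tW\eta$ has exactly one point in $\eta+Z$. A step multiplies germs by a unit times $\alpha^c$, where $c\ge0$ is the weight of the corresponding edge. Far from the origin of the graph all weights are zero, so there we can move freely between points with the same value of $\alpha$. The wall-crossing is therefore $\alpha^{\nu(\alpha)}$.

Suppose now that $\alpha=x_{k,i}-x_{k,i'}$ defines a mirror, with reflection $s$. Call the integer $\alpha(u)$ the \emph{level} of $u\in\eta+Z$, and relabel the vertices of the graph by levels. Each $G$-orbit in $\tW\eta$ has exactly one point of nonnegative level in $\eta+Z$. The ring of germs is $R$ at positive levels and $R^s$ at level $0$.

A step from level $0$ to level $1$ acts by $\gamma\mapsto(1+s)(a\gamma)$, where $a$ is its coefficient. Every other step multiplies by its coefficient. All steps are $R^s$-linear, so the part of a path between its first and last visits to level $0$ multiplies by an element of $R^s$. Let $\nu_-\ge0$ be the least weight of a monotone path from level $n\gg0$ to level $0$, and $\nu_+\ge-1$ that of a monotone path back. Applying $\dagger$, we find that the endomorphism algebra of a point of level $n$ is
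\[
R+R\,\alpha^{\nu_+}(1+s)\,\alpha^{\nu_-}R.
\]
The symmetry $s$ of the graph gives $\nu_++\nu_-=\nu(\alpha)=\nu(-\alpha)$.

If $\nu(\alpha)\ge0$, this algebra is $R+R\alpha^{\nu(\alpha)}s$. So there is no pole, and the wall-crossing is $\alpha^{\nu(\alpha)}$. If $\nu(\alpha)=-1$, it is $R+R\alpha^{-1}(1+s)$, with homogeneous parts $R$ and $Rs$. So the wall-crossing is $1$. For a chamber $C$ adjacent to the mirror, $\alpha^{-1}(1+s)$ then lies in all height one localizations of the free module $\fA(C,C)$, and hence in $\fA(C,C)$. It can be used as the Demazure operator in Step 5, which gives $\fA=\fA(v)$.
\end{proof}

The simplicity criterion of \cite{FGRZ} asks that the numerators do not vanish at any point of the lattice coset. For modules of dense support only the linear factors matter.

\begin{Corollary}
Suppose that no $f_{k,i}^\pm$ has a factor $\alpha(x-v)-j$ with $\alpha$ primitive integral and $j\in\ZZ$. Then $\tW v$ supports exactly one simple Gelfand-Tsetlin module of dense support, and its generic multiplicity is $|W|$.
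\end{Corollary}

\begin{proof}
Here $\nu=-1$ on the mirrors and $\nu=0$ elsewhere, and $W$ is a product of symmetric groups. All chambers are isomorphic. After twisting $W$ by the sign character, $e_C\fA(v)e_C$ becomes the nil-Hecke algebra $\End_{R^W}(R)$. This is a matrix algebra of size $|W|$ over a local ring.
\end{proof}

\para{Undecidability}\label{undec}
The nonlinear factors do affect which annihilators occur, and this dependence is not computable.

\begin{Proposition}\label{P:undecidable}
There is a standard Galois order of type $A$ for which no algorithm decides, given an integral point $v$, whether $\tW v$ supports a nonzero finite-dimensional module.
\end{Proposition}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{M}, there is a polynomial $f\in\ZZ[x_1,\dots,x_{n+1}]$ such that the set of $c\in\ZZ$ for which $f(x_1,\dots,x_n,c)$ has a zero in $\ZZ^n$ is not computable. Take all $\mu_k=1$, $r=n+1$, $r'=n$ and $X_k^\pm=\tau_{\pm e_k}f$. Let $v=(0,\dots,0,c)$.

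The space with basis $[u]$, $u\in v+Z$, is a $U$-module with $X_k^\pm[u]=f(u)[u\pm e_k]$. A zero of $f$ in $v+Z$ spans a one-dimensional submodule. If there is no such zero, then the $X_k^\pm$ are bijections between neighboring weight spaces of any module supported on $v+Z$. Such a module is zero or infinite-dimensional.
\end{proof}

\end{document}
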